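\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nrem}[thm]{Remark}

\newcommand{\one}{\mathbf 1}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bL}{\mathbf L}

\begin{document}
\title{Flipped $\alpha$-continued fractions and the Farey map with a hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalle, Langeveld, Maggioni and Munday proved that the flipped $\alpha$-continued fraction map has matching for all $\alpha$ outside a Lebesgue null set of Hausdorff dimension 1. For $\alpha<\frac12\sqrt2$ they also found its infinite invariant density. We give short proofs of both of their main theorems by means of the Farey map with the hole $(\alpha,1]$. Apart from countably many parameters, matching holds precisely when the Farey orbit of $\alpha$ falls into the hole, and the density is obtained from one linear equation for the same open system. Neither matching intervals nor natural extensions are needed. The argument also yields the Krengel entropy, wandering rate and return sequence for every $\alpha\in(0,1)$.
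\end{abstract}
\maketitle

\section{Introduction}
An interval map has \emph{matching} if, at each discontinuity, the two one-sided limits have orbits that merge. For Nakada's $\alpha$-continued fraction maps \cite{Nak81} this property controls the monotonicity of the entropy \cite{NN08} and the shape of the natural extension \cite{KSS12}. It holds outside a Lebesgue null set of parameters of Hausdorff dimension 1, see \cite{CT12,KSS12}, and a similar picture was found for the Tanaka--Ito maps in \cite{CLS21}.

\medskip
Kalle, Langeveld, Maggioni and Munday \cite{KLMM} brought matching into infinite ergodic theory with the following family. Let $G(x)=\frac1x \pmod 1$ be the Gauss map. For $\alpha\in(0,1)$ the \emph{flipped $\alpha$-continued fraction map} is
\[
T_\alpha=\theta_\alpha\circ G,\qquad\text{where}\quad
\theta_\alpha(u)=\begin{cases}1-u,&\text{if } u\le\alpha,\\ u,&\text{if } u>\alpha.\end{cases}
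\]
It sends $(0,1]$ into $I_\alpha=[\min\{\alpha,1-\alpha\},1]$, which is taken as its phase space, and it has an indifferent fixed point at $1$. The one-sided limits at the points $\frac1n$ agree, and those at the points $\frac1{n+\alpha}$ are $\alpha$ and $1-\alpha$. So $T_\alpha$ has matching if and only if
\[
T_\alpha^M(\alpha)=T_\alpha^N(1-\alpha)\quad\text{for some } M,N\ge0.
\]
The purpose of this article is to give simpler proofs of the two main theorems of \cite{KLMM}. The first one reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{KLMM}}]\label{t:matching}
Let $\mathcal E$ be the set of $\alpha\in(0,1)$ for which $T_\alpha$ fails to have matching. Then $\mathcal E$ has Lebesgue measure $0$ and Hausdorff dimension $1$.
\end{thm}

The proof in \cite{KLMM} follows both orbits digit by digit through the maximal quadratic intervals of \cite{CT12}, and then takes the measure and the dimension from the corresponding theorems for Nakada's family. We use instead the \emph{Farey map}
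\[
F(u)=\frac{\min\{u,1-u\}}{\max\{u,1-u\}}.
\]
The orbits of $u$ and $1-u$ merge at once if $F(u)>\alpha$. Otherwise they merge if and only if those of $F(u)$ and $1-F(u)$ do. This observation takes two lines to check, and it reduces Theorem~\ref{t:matching} to a classical fact on numbers with bounded digits, which we prove as well.

\medskip
For the second theorem put $g=\frac{\sqrt5-1}2$, $\alpha_1=F(\alpha)$, $\alpha_2=F^2(\alpha)$ and
\[
k_t(x)=\frac1{x+t},\qquad \ell=k_0-k_{1/g}.
\]

\begin{thm}\label{t:density}
For every $\alpha\in(0,1)$ the map $T_\alpha$ has an absolutely continuous $\sigma$-finite invariant measure $\mu_\alpha$, which is infinite and unique up to a scalar. Choose the scalar so that the density is $\frac1{1-x}+O(1)$ near $1$. Then the Krengel entropy is $\frac{\pi^2}6$, the wandering rate is $w_n(T_\alpha)\sim\log n$ and the return sequence is $a_n(T_\alpha)\sim\frac n{\log n}$. For $\alpha\le\frac12\sqrt2$ the density is
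\begin{equation}\label{q:f}
f_\alpha(x)=\psi(x)\one_{(\alpha,1)}(x)+\psi(1-x)\one_{[1-\alpha,1)}(x),
\end{equation}
where
\begin{equation}\label{q:psi}
\psi=k_0\one_{(0,\alpha_1)}+
\begin{cases}
k_1\one_{(\alpha_1,1)},&\text{for }\alpha\in(0,\frac12),\\[2pt]
(k_0-k_1)\one_{(\alpha_1,1)},&\text{for }\alpha\in[\frac12,g),\\[2pt]
\ell\,\one_{(\alpha_1,\alpha_2)}+(k_0-k_1)\one_{(\alpha_2,1)},&\text{for }\alpha\in[g,\frac23),\\[2pt]
\ell\,\one_{(\alpha_1,\alpha_2)}+(\ell+k_1-k_g)\one_{(\alpha_2,1)},&\text{for }\alpha\in[\frac23,\frac12\sqrt2].
\end{cases}
\end{equation}
\end{thm}

This contains \cite[Theorem 1.2]{KLMM}; the formulas are compared in Remark~\ref{r:compare}. In that paper the densities are projections from planar natural extensions, and the entropy is evaluated with dilogarithm identities for $\alpha\le g$. The value of the entropy for $\alpha>g$ and the constant in the two asymptotic formulas for $\alpha\ge\frac12\sqrt2$ are conjectured in \cite[Remarks 5.2 and 5.4]{KLMM}. Here invariance comes from a telescoping sum and the entropy from the symmetry $x\mapsto1-x$, in both cases without distinguishing parameter ranges. Like \cite{KLMM}, we rely on Zweim\"uller's general theory \cite{Zwe00} for Rohlin's formula and for passing from the wandering rate to the return sequence. The matching intervals and planar domains are further results of \cite{KLMM}, which we neither use nor reprove.

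\medskip
Several ingredients have precedents. Bonanno, Carminati, Isola and Tiozzo \cite[Section 3.1]{BCIT13} showed that the condition ``$F^n(\alpha)\le\alpha$ for all $n$'' describes the image of the bifurcation set of Nakada's family under $x\mapsto\frac1{1+x}$, and sets of bounded digits are used to estimate the dimension of that set in \cite{CT12}. The one-step identity behind Lemma~\ref{l:key} appears, for the point $\alpha<\frac12$, in \cite[Proposition 3.1]{KLMM}, and the idea of discarding quadratic parameters is also from that paper. Propagating relations such as $x+y=1$ along two orbits is the method of \cite[Lemma 2.1]{CLS21}. The signed Farey operator of Section~\ref{s:density} is studied, without a hole, in \cite{BGI08}, and the telescoping relation between the Farey and Gauss operators can be found in \cite{Iso02}. For Nakada's maps, the constant $\frac{\pi^2}6$ occurs in \cite[Theorem 2]{KSS12}, and a description in terms of the Farey map is given in \cite{DKS25}.

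\medskip
Section~\ref{s:prelim} collects the background. Theorem~\ref{t:matching} is proved in Section~\ref{s:matching}, using only Section~\ref{s:cf}. The densities are treated in Section~\ref{s:density}, and the proof of Theorem~\ref{t:density} is completed in Section~\ref{s:entropy}.

\section{Preliminaries}\label{s:prelim}

\subsection{Regular continued fractions}\label{s:cf}
We write $\lambda$ for Lebesgue measure and $u=[u_1,u_2,\ldots]$ for the regular continued fraction expansion of an irrational $u\in(0,1)$. The Gauss map deletes the first digit, is ergodic for $\lambda$, and has the invariant density $k_1$. The Farey map lowers the first digit by one, deleting it if it equals 1. In particular $G(u)=F^{u_1}(u)$. The two $F$-preimages of $v$ are $\frac v{1+v}$ and $\frac1{1+v}$, and their sum is 1.

Let $E_K$ be the set of irrationals in $(0,1)$ with all digits at most $K$. The next lemma is classical, the dimension part being a weak form of Jarn\'ik's theorem \cite{Jar28}. We include the standard argument to keep the proof of Theorem~\ref{t:matching} self-contained.

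\begin{lem}\label{l:bounded}
For $K\ge3$ we have $\lambda(E_K)=0$ and $\dim_H(E_K)\ge1-\log_2(1+\frac2K)$.
\end{lem}

\begin{proof}
A cylinder $C$ of rank $n$ is the image of $[0,1]$ under $t\mapsto\frac{p_n+tp_{n-1}}{q_n+tq_{n-1}}$, where $p_n/q_n$ are its convergents. Its subcylinder $C_b$ with next digit $b$ is the image of $[\frac1{b+1},\frac1b]$. With $y=q_{n-1}/q_n\in[0,1]$ this gives, for $b\le K$,
\[
\rho_b:=\frac{\lambda(C_b)}{\lambda(C)}=\frac{1+y}{(b+y)(b+1+y)}\in\Big[\frac1{(K+2)^2},\frac12\Big],
\qquad \sigma:=\sum_{b\le K}\rho_b=\frac K{K+1+y}.
\]
Hence $\lambda(E_K)\le(\frac K{K+1})^n$ for every $n$, so $\lambda(E_K)=0$.

Let $2^{1-s}=1+\frac2K$, and consider only cylinders with digits at most $K$. Define a probability measure $m$ on $E_K$ by $m(C_b)=m(C)\rho_b/\sigma$. As $\rho_b/\sigma\le2^{1-s}\rho_b\le\rho_b^s$, we have $m(C)\le\lambda(C)^s$ for all $C$. For $0<r<1$ the maximal cylinders of length at most $r$ cover $E_K$, do not overlap, and are longer than $r/(K+2)^2$. An interval of length $r$ meets at most $3(K+2)^2$ of them, so it has mass at most $3(K+2)^2r^s$. The mass distribution principle gives $\dim_H(E_K)\ge s$.
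\end{proof}

\subsection{Infinite ergodic theory and AFN-maps}\label{s:afn}
The following facts are needed only in Section~\ref{s:entropy}. Let $T$ preserve a $\sigma$-finite measure $\mu$. If almost every orbit visits a fixed set of finite measure, then $T$ is conservative. If $T$ is conservative and ergodic, then every $\sigma$-finite invariant measure $\nu\ll\mu$ is a multiple of $\mu$. See \cite[Theorems 1.1.7 and 1.5.6]{Aar97}.

Suppose $T$ is conservative and ergodic, and let $0<\mu(Y)<\infty$. The \emph{Krengel entropy} $h_{\mathrm{Kr},\mu}(T)$ is $\mu(Y)$ times the entropy of the first return map to $Y$ for the normalised restriction of $\mu$. We put $w_n(Y)=\mu\big(\bigcup_{j<n}T^{-j}Y\big)$. A \emph{return sequence} is a sequence $a_n(T)$ with $\frac1{a_n(T)}\sum_{j<n}\mathbf P^j\phi\to\int\phi\,d\mu$ a.e.\ for all $\phi\in L^1(\mu)$, where $\mathbf P$ is the transfer operator with respect to $\mu$. We use this special case of Zweim\"uller's results on AFN-maps.

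\begin{thm}[{\cite[Theorems 1--4 and 6]{Zwe00}}]\label{t:zwe}
Let $T$ be a map of an interval $[c,1]$ with finitely many monotone $C^2$ branches and with $T''/(T')^2$ bounded. Suppose that $T(1)=T'(1)=1$, that $T'$ decreases on the last branch, and that $\inf|T'|>1$ outside each neighbourhood of $1$. Suppose also that $T$ is conservative and ergodic and preserves a $\sigma$-finite measure $\mu$ equivalent to $\lambda$. Then:
\begin{itemize}
\item[(i)] the sequences $w_n(Y)$, for sets $Y$ of positive measure bounded away from $1$, are all asymptotically equivalent; their class is the \emph{wandering rate} $w_n(T)$;
\item[(ii)] $T$ has a return sequence, and $a_n(T)\sim n/w_n(T)$ if $w_n(T)$ is slowly varying;
\item[(iii)] $h_{\mathrm{Kr},\mu}(T)=\int\log|T'|\,d\mu$.
\end{itemize}
\end{thm}

On $I_\alpha$ the map $T_\alpha$ has finitely many branches, each of the form $\pm(\frac1x-n)$, and the last one is $2-\frac1x$. So $|T_\alpha'|=x^{-2}$ and $|T_\alpha''|/(T_\alpha')^2=2x$, and the conditions on the branches are met.

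\section{Matching almost everywhere}\label{s:matching}
Fix $\alpha\in(0,1)$. For $x,y\in(0,1]$ write $x\sim y$ if $T_\alpha^M(x)=T_\alpha^N(y)$ for some $M,N\ge0$. This is an equivalence relation, and matching means that $\alpha\sim1-\alpha$. Let
\[
\mathcal S_\alpha=\{u\in(0,1)\setminus\mathbb Q\,:\,F^n(u)\le\alpha\text{ for all }n\ge1\}
\]
be the set of irrationals that the Farey map never sends into the hole $(\alpha,1]$.

\begin{lem}\label{l:key}
Let $u\in(0,1)$ be irrational.
\begin{itemize}
\item[(i)] If $u\notin\mathcal S_\alpha$, then $u\sim1-u$.
\item[(ii)] If $u\in\mathcal S_\alpha$, then $u$ has bounded digits.
\item[(iii)] If $u\in\mathcal S_\alpha$ and $u\sim1-u$, then $u$ is a quadratic irrational.
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $v=F(u)$. The numbers $u$ and $1-u$ are, in some order, $\frac v{1+v}$ and $\frac1{1+v}$. Their reciprocals are $1+\frac1v$ and $1+v$, so
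\[
T_\alpha\Big(\frac v{1+v}\Big)=T_\alpha(v)\qquad\text{and}\qquad T_\alpha\Big(\frac1{1+v}\Big)=\theta_\alpha(v).
\]
Thus $u\sim1-u$ if and only if $v\sim\theta_\alpha(v)$. For $v>\alpha$ the latter is trivially true, and for $v\le\alpha$ it says that $v\sim1-v$. The claim follows by induction on the least $n\ge1$ with $F^n(u)>\alpha$.

(ii) For $i\ge3$ the point $[1,u_i,u_{i+1},\ldots]$ equals $F^n(u)$ for some $n\ge1$, and it exceeds $1-\frac1{u_i}$. Hence $u_i<\frac1{1-\alpha}$.

(iii) The set $\mathcal S_\alpha$ is mapped into itself by $F$, hence by $G$, and also by $x\mapsto1-x$, because $F(1-x)=F(x)$. Moreover $G\le\alpha$ on $\mathcal S_\alpha$. So $T_\alpha=1-G$ on this set, and the orbits of $u$ and $1-u$ stay in it. Every step of these orbits is therefore a map $x\mapsto n-\frac1x$, which is an integer M\"obius map of determinant $1$. Since $x\mapsto1-x$ has determinant $-1$, an equality $T_\alpha^M(u)=T_\alpha^N(1-u)$ makes $u$ a fixed point of an integer M\"obius map of determinant $-1$. Its matrix is not scalar, so $u$ is quadratic.
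\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:matching}]
By parts (i) and (iii) of Lemma~\ref{l:key}, the set $\mathcal E$ differs from $\Lambda=\{\alpha:\alpha\in\mathcal S_\alpha\}$ by a countable set. By part (ii) we have $\Lambda\subseteq\bigcup_KE_K$, which is a null set by Lemma~\ref{l:bounded}.

Now let $[b_1,b_2,\ldots]\in E_K$ and $\alpha=[1,K+1,b_1,b_2,\ldots]$. For $n\ge1$ the second digit of $F^n(\alpha)$ is one of the $b_i$, so $F^n(\alpha)<\frac{K+1}{K+2}<\alpha$. Hence $\Lambda$ contains the image of $E_K$ under the bi-Lipschitz map $x\mapsto\frac{K+1+x}{K+2+x}$. Letting $K\to\infty$ in Lemma~\ref{l:bounded} gives $\dim_H(\Lambda)=1$.
\end{proof}

The same lemma also gives ergodicity.

\begin{cor}\label{c:ergodic}
For each $\alpha\in(0,1)$ the map $T_\alpha$ is ergodic with respect to $\lambda$.
\end{cor}

\begin{proof}
By Lemmas~\ref{l:key} and~\ref{l:bounded} we have $u\sim1-u$ for almost every $u$. As $T_\alpha(x)$ is either $G(x)$ or $1-G(x)$, it follows that $x\sim G(x)$ for almost every $x$. If $E\subseteq I_\alpha$ is a $T_\alpha$-invariant Borel set, then $E'=\{x\in(0,1]:T_\alpha(x)\in E\}$ is a union of equivalence classes and $E'\cap I_\alpha=E$. So $E'$ is $G$-invariant up to a null set, and has measure $0$ or $1$.
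\end{proof}

\section{Invariant densities}\label{s:density}
From here on, relations between functions on $(0,1)$ are meant to hold almost everywhere. The transfer operators of the two Farey branches and of the Gauss map are
\[
\bA\phi(x)=\frac{\phi\big(\frac x{1+x}\big)}{(1+x)^2},\qquad
\bB\phi(x)=\frac{\phi\big(\frac1{1+x}\big)}{(1+x)^2},\qquad
\bL\phi(x)=\sum_{n\ge1}\frac{\phi\big(\frac1{n+x}\big)}{(n+x)^2}.
\]
Call a measurable function $\psi$ \emph{admissible} if $0<\psi\le k_0$, if $\psi=k_0$ near $0$, and if
\begin{equation}\label{q:equation}
\psi=k_1+(\bA-\bB)\xi,\qquad\text{where }\xi=\one_{(0,\alpha]}\psi.
\end{equation}
For such a $\psi$ define $f_\alpha$ by \eqref{q:f}. This function is positive on $I_\alpha$, vanishes elsewhere, and equals $\frac1{1-x}+O(1)$ on $I_\alpha$. So $d\mu_\alpha=f_\alpha\,d\lambda$ is an infinite $\sigma$-finite measure equivalent to $\lambda$ on $I_\alpha$.

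\begin{prop}\label{p:invariant}
If $\psi$ is admissible, then $\mu_\alpha$ is $T_\alpha$-invariant.
\end{prop}

\begin{proof}
By \eqref{q:f} the flip $\theta_\alpha$ carries $\psi\,d\lambda$ to $\mu_\alpha$. It therefore suffices to show that $\bL f_\alpha=\psi$. Put $\omega(x)=\xi(x)-\xi(1-x)$, so that
\begin{equation}\label{q:omega}
\omega(1-x)=-\omega(x),\qquad|\omega(x)|\le\frac1{x(1-x)},
\end{equation}
and $f_\alpha=\psi-\omega$. Since $\frac x{1+x}+\frac1{1+x}=1$, we have $\bA\omega=(\bA-\bB)\xi=-\bB\omega$. Then \eqref{q:equation} gives $\psi=k_1-\bB\omega$ and
\begin{equation}\label{q:coboundary}
f_\alpha=k_1+\bA\omega-\omega.
\end{equation}
The $n$-th term of the series $\bL\bA\omega$ is the $(n+1)$-st term of the series $\bL\omega$. These terms tend to $0$ by \eqref{q:omega}, and the first term of $\bL\omega$ is $\bB\omega$. So the series $\bL(\bA\omega-\omega)$ telescopes to $-\bB\omega$. As $\bL k_1=k_1$, we obtain $\bL f_\alpha=k_1-\bB\omega=\psi$.
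\end{proof}

\subsection{The parameters $\alpha\le\frac12\sqrt2$}
In this range \eqref{q:equation} can be checked by substitution.

\begin{prop}\label{p:explicit}
For $0<\alpha\le\frac12\sqrt2$ the function $\psi$ from \eqref{q:psi} is admissible.
\end{prop}

\begin{proof}
The bounds $0<\psi\le k_0$ follow from $k_0>k_g>k_1>k_{1/g}>0$. Using $\ell(x)=\frac1{x(1+gx)}$ and $1+g=\frac1g$ one finds
\begin{equation}\label{q:four}
\bA k_0=k_0-k_1,\qquad\bB k_0=k_1,\qquad\bA\ell=k_0-k_g,\qquad\bB\ell=k_{1/g}.
\end{equation}
For $\alpha<g$ we have $\alpha<\alpha_1$, so $\xi=k_0\one_{(0,\alpha]}$. For $g\le\alpha\le\frac12\sqrt2$ we have $\alpha_1=\frac{1-\alpha}\alpha\le\alpha\le\alpha_2$, because $\alpha_2=\frac{2\alpha-1}{1-\alpha}$ if $\alpha<\frac23$ and $\alpha_2=\frac{1-\alpha}{2\alpha-1}$ otherwise. In that case $\xi=k_0\one_{(0,\alpha_1)}+\ell\,\one_{(\alpha_1,\alpha]}$.

As $x$ runs through $(0,1)$, the point $\frac x{1+x}$ rises from $0$ to $\frac12$ and the point $\frac1{1+x}$ falls from $1$ to $\frac12$. The value $\alpha$ is passed at $x=\alpha_1$ and the value $\alpha_1$ at $x=\alpha_2$. This gives the third and fourth columns below, and \eqref{q:four} gives the fifth.
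\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
\alpha&x&\xi\text{ near }\frac x{1+x}&\xi\text{ near }\frac1{1+x}&k_1+\bA\xi-\bB\xi\\\hline
(0,\frac12\sqrt2]&(0,\alpha_1)&k_0&0&k_0\\
(0,\frac12)&(\alpha_1,1)&0&0&k_1\\
{[\frac12,g)}&(\alpha_1,1)&k_0&k_0&k_0-k_1\\
{[g,\frac12\sqrt2]}&(\alpha_1,\alpha_2)&k_0&\ell&\ell\\
{[g,\frac23)}&(\alpha_2,1)&k_0&k_0&k_0-k_1\\
{[\frac23,\frac12\sqrt2]}&(\alpha_2,1)&\ell&\ell&\ell+k_1-k_g
\end{array}
\]
The last column is \eqref{q:psi}.
\end{proof}

\begin{nrem}\label{r:compare}
Written out, \eqref{q:f} becomes
\[
f_\alpha(x)=\frac1x\one_{[\alpha,\frac\alpha{1-\alpha}]}(x)+\frac1{1+x}\one_{[\frac\alpha{1-\alpha},1]}(x)+\frac1{1-x}\one_{[1-\alpha,1]}(x)
\]
for $\alpha<\frac12$, and
\[
f_\alpha(x)=\frac1{1-x}\one_{[1-\alpha,1]}(x)+\psi(x)\one_{[\alpha,1]}(x)+\frac1{x+\frac1{g-1}}\one_{[1-\alpha,\frac{2\alpha-1}\alpha]}(x)
\]
for $\frac12\le\alpha\le\frac12\sqrt2$, with the last term present only if $\alpha\ge g$. Since $\frac1{1-x}+\frac1x-\frac1{1+x}=\frac{x^2+1}{x(1-x^2)}$ and $g=\frac1{g+1}$, these are the densities of \cite[Section 4]{KLMM}. In the statement of \cite[Theorem 1.2]{KLMM} the first formula is regrouped using the interval $[\frac\alpha{1-\alpha},1-\alpha]$. For $\alpha>g^2$ its endpoints are reversed, and its indicator has to be counted with a minus sign. That statement also lists $\alpha=0$, which lies outside the family; there the formula reduces to the finite Gauss density $k_1$.
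\end{nrem}

\subsection{The parameters $\alpha>\frac12\sqrt2$}
The next proposition is needed only for the part of Theorem~\ref{t:density} that goes beyond \cite{KLMM}.

\begin{prop}\label{p:series}
An admissible function exists for every $\alpha\in(\frac12,1)$.
\end{prop}

\begin{proof}
With $\chi=\one_{[\alpha_1,1)}$, equation \eqref{q:equation} now reads $\psi-\bA\psi+\chi\bB\psi=k_1$. Let $\gamma_0=k_1$ and $\gamma_{n+1}=\chi\bL\gamma_n$. Since $\gamma_1=\chi k_1\le\gamma_0$ and $\bL$ is positive, the sequence $(\gamma_n)$ decreases. The integral of $\gamma_n$ equals that of $k_1$ over $\{x:G^j(x)\ge\alpha_1\text{ for }1\le j\le n\}$, so $\gamma_n\downarrow0$ by Lemma~\ref{l:bounded}. The alternating series $p=\sum_{n\ge0}(-1)^n\gamma_n$ thus converges, with partial sums between $0$ and $k_1$. We have $p=k_1$ on $(0,\alpha_1)$, and $p+\chi\bL p=k_1$ by dominated convergence. Put
\[
\psi(x)=\sum_{j\ge0}\bA^jp(x)=\sum_{j\ge0}\frac{p\big(\frac x{1+jx}\big)}{(1+jx)^2}.
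\]
With $k_1$ in place of $p$ this series telescopes to $k_0$. Hence $\psi\le k_0$, with equality on $(0,\alpha_1)$, and $\psi>0$ because $\frac x{1+jx}<\alpha_1$ for large $j$. Finally $\psi-\bA\psi=p$ and $\bB\psi=\bL p$, which gives the equation.
\end{proof}

\section{Entropy, wandering rate and return sequence}\label{s:entropy}
Let $\alpha\in(0,1)$, and let $\mu_\alpha$ be the invariant measure associated with an admissible function.

\begin{prop}\label{p:wander}
The map $T_\alpha$ is conservative, and every absolutely continuous $\sigma$-finite invariant measure is a multiple of $\mu_\alpha$. Moreover, $w_n(T_\alpha)\sim\log n$ and $a_n(T_\alpha)\sim\frac n{\log n}$.
\end{prop}

\begin{proof}
Let $Y=I_\alpha\cap(0,\frac1{1+\alpha})$. On $[\frac1{1+\alpha},1)$ we have $T_\alpha(x)=2-\frac1x$, so that $\frac1{1-T_\alpha(x)}=\frac1{1-x}-1$. Therefore
\[
\bigcup_{j<n}T_\alpha^{-j}Y=\Big\{x\in I_\alpha\setminus\{1\}\,:\,\frac1{1-x}<n+\frac1\alpha\Big\}.
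\]
These sets exhaust $I_\alpha\setminus\{1\}$ and $\mu_\alpha(Y)<\infty$, so $T_\alpha$ is conservative. Together with Corollary~\ref{c:ergodic} this gives uniqueness, by the facts recalled in Section~\ref{s:afn}. Integrating $f_\alpha=\frac1{1-x}+O(1)$ over the same sets yields $w_n(Y)=\log n+O(1)$. Now apply Theorem~\ref{t:zwe}(i) and (ii).
\end{proof}

\begin{prop}\label{p:entropy}
We have $h_{\mathrm{Kr},\mu_\alpha}(T_\alpha)=\frac{\pi^2}6$.
\end{prop}

\begin{proof}
By Theorem~\ref{t:zwe}(iii) and \eqref{q:coboundary},
\[
h_{\mathrm{Kr},\mu_\alpha}(T_\alpha)=-2\int_0^1\frac{\log x}{1+x}\,dx-2\lim_{\varepsilon\downarrow0}\int_\varepsilon^1(\bA\omega-\omega)(x)\log x\,dx.
\]
The first term is $2\sum_{n\ge1}(-1)^{n-1}n^{-2}=\frac{\pi^2}6$. To see that the limit vanishes, let $\delta=\frac\varepsilon{1+\varepsilon}$. The substitution $y=\frac x{1+x}$ and the antisymmetry of $\omega$ give
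\[
\int_\varepsilon^1\bA\omega(x)\log x\,dx=\int_\delta^{1/2}\omega(y)\big(\log y-\log(1-y)\big)\,dy=\int_\delta^{1-\delta}\omega(y)\log y\,dy.
\]
This differs from $\int_\varepsilon^1\omega(y)\log y\,dy$ by the integrals over $[\delta,\varepsilon]$ and $[1-\delta,1]$. The first of these intervals has length less than $\varepsilon^2$, so by \eqref{q:omega} both integrals are $O(\varepsilon\log\frac1\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:density}]
Propositions~\ref{p:explicit} and~\ref{p:series} supply an admissible function for every $\alpha\in(0,1)$, namely \eqref{q:psi} when $\alpha\le\frac12\sqrt2$. The resulting measure $\mu_\alpha$ is infinite and has the stated normalisation, and it is invariant by Proposition~\ref{p:invariant}. The remaining assertions are Propositions~\ref{p:wander} and~\ref{p:entropy}.
\end{proof}

\end{document}
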